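\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\mathrm{re}}
\newcommand{\im}{\mathrm{im}}
\numberwithin{equation}{section}

\begin{document}

\title[On unique factorization of tensor products]{On unique factorization of tensor products for Borcherds--Kac--Moody algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

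\begin{abstract}
We give a short proof of the theorem of Reif and Venkatesh that decides when two tensor products of irreducible integrable representations of a Borcherds--Kac--Moody algebra are isomorphic. The central step is to show that one coefficient in the logarithm of a Weyl numerator is nonzero. We obtain this by differentiating twice, with no use of graph partitions or root multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

Rajan \cite{Rajan} proved that the factors of a tensor product of non-trivial finite dimensional irreducible modules over a complex simple Lie algebra can be recovered from the product, up to order. Venkatesh and Viswanath \cite{VV12} found a simpler proof. It also covers indecomposable symmetrizable Kac--Moody algebras, where the factors are recovered up to one-dimensional twists.

For a Borcherds--Kac--Moody algebra $\lie g$, even this weaker uniqueness fails, and Reif and Venkatesh \cite{RV} found exactly what can be recovered. Let the simple roots $\alpha_i$ and coroots $h_i$ of $\lie g$ be indexed by the finite set $I=I^{\re}\sqcup I^{\im}$ of real and imaginary nodes of the Dynkin diagram. For a dominant integral weight $\lambda\in P_+$, put
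\[
\Pi(\lambda)=I^{\re}\cup\{i\in I^{\im}:\lambda(h_i)=0\},\qquad
\nu_J(\lambda)=\sum_{i\in J}(\lambda(h_i)+1)\alpha_i\quad\text{for } J\subseteq\Pi(\lambda).
\]
For $\overline\lambda=(\lambda_1,\dots,\lambda_r)\in P_+^r$, let $\mathcal M(\overline\lambda)$ be the multiset of the vectors $\nu_C(\lambda_p)$, where $1\le p\le r$ and $C$ runs over the connected components of $\Pi(\lambda_p)$.

\begin{thm}[{\cite[Theorem 3]{RV}}]\label{main}
Let $r\ge s\ge1$ and $\lambda_1,\dots,\lambda_r,\mu_1,\dots,\mu_s\in P_+$, and put $\mu_q=0$ for $s<q\le r$. Then
\begin{equation}\label{iso}
L(\lambda_1)\otimes\cdots\otimes L(\lambda_r)\cong L(\mu_1)\otimes\cdots\otimes L(\mu_s)
\end{equation}
if and only if $\sum_p\lambda_p=\sum_q\mu_q$ and $\mathcal M(\lambda_1,\dots,\lambda_r)=\mathcal M(\mu_1,\dots,\mu_r)$.
\end{thm}

We have $\nu_C(\lambda)=\nu_{C'}(\mu)$ exactly when $C=C'$ and $\lambda(h_i)=\mu(h_i)$ for all real $i\in C$. So the equality of multisets is the condition on bijections of components stated in \cite{RV}. We give a short proof of this theorem. It includes the version for Weyl numerators twisted by a homomorphism \cite[Theorem 2]{RV} and the consequence for special modules \cite[Theorem 1]{RV}.

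\medskip
Our starting point is the method of \cite{VV12}, which was adapted in \cite{RV} and later used for parabolic Verma modules \cite{RSVV} and Lie superalgebras \cite{DP}. One turns \eqref{iso} into an equality of products of Weyl numerators, takes logarithms, and compares the coefficients of an extremal monomial. The difficulty is to show that $e^{-\nu_C(\lambda)}$ does occur in the logarithm of the numerator $U$ attached to a component $C$. In \cite{VV12,RV,RSVV} this takes three stages. The terms of $U$ that can contribute are first matched with the independent subsets of $C$. The logarithm is then expanded, which expresses the coefficient as an alternating sum over ordered partitions of $C$ into independent sets. Finally this sum is shown to be nonzero, either by identifying it with a root multiplicity through the denominator identity, or by leaf removal and deletion--contraction \cite[Section 4]{VV12}.

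We replace these stages by the chain rule. Write $U=\exp(-F)$, and let $\partial_i,\partial_j$ be the degree derivations at two adjacent nodes. Then
\begin{equation}\label{chain}
\partial_iF\,\partial_jF-\partial_i\partial_jF=U^{-1}\,\partial_i\partial_jU.
\end{equation}
The monomial in question cannot occur on the right, for degree reasons. Its coefficient in $F$, suitably normalized, is therefore a sum of products of the same coefficients for smaller sets. No signs appear, and positivity follows by induction. The coefficient never has to be computed or identified with anything else. Apart from basic facts on Coxeter groups, we quote only the character formula and complete reducibility.

Section \ref{prelim} fixes notation and states these quoted facts. Section \ref{logsec} treats the logarithm of a Weyl numerator, and Section \ref{ufsec} deduces the factorization theorems.

\section{Preliminaries}\label{prelim}

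\subsection{Borcherds--Kac--Moody algebras}
We work over $\mathbb C$ and write $\mathbb Z_+$ for the non-negative integers. Let $A=(a_{ij})_{i,j\in I}$ be a finite Borcherds--Cartan matrix. Thus $A$ is real and symmetrizable, each $a_{ii}$ is $2$ or non-positive, $a_{ij}\le0$ for $i\ne j$, and $a_{ij}\in\mathbb Z$ whenever $a_{ii}=2$. An index $i$ is \emph{real} if $a_{ii}=2$ and \emph{imaginary} otherwise.

Let $\lie g$ be the associated Borcherds--Kac--Moody algebra. As in \cite{RV}, we adjoin the degree derivations $D_i$, and weights are linear forms on the space $\widehat{\lie h}$ with basis $\{h_i,D_i:i\in I\}$. Modules carry an action of $\widehat{\lie h}$, and isomorphisms respect it. The simple roots are given by $\alpha_j(h_i)=a_{ij}$ and $\alpha_j(D_i)=\delta_{ij}$. Put $Q_+=\sum_{i\in I}\mathbb Z_+\alpha_i$ and $Q_+^{\im}=\sum_{i\in I^{\im}}\mathbb Z_+\alpha_i$. For $\beta=\sum b_i\alpha_i\in Q_+$, let $\hgt\beta=\sum b_i$ and $\supp\beta=\{i:b_i\ne0\}$.

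\subsection{The graph of $\lie g$}
Distinct $i,j\in I$ are \emph{adjacent} if $a_{ij}<0$. A subset of $I$ is \emph{connected} if it is non-empty and spans a connected subgraph, and $\lie g$ is \emph{indecomposable} if $I$ is connected. Two subsets are \emph{separated} if they are disjoint and no edge joins them. For $J\subseteq I$, let $\Omega_J$ be the set of sums $\sum_{i\in S}\alpha_i$, where $S\subseteq J\cap I^{\im}$ contains no two adjacent indices. In particular $0\in\Omega_J$.

\subsection{The Weyl group}
The reflections $s_i(\xi)=\xi-\xi(h_i)\alpha_i$, $i\in I^{\re}$, generate a Coxeter group $W$ with length function $\ell$. It acts on $\widehat{\lie h}^*$ and, dually, on $\widehat{\lie h}$. Let $W_J$ be the subgroup generated by the $s_i$ with $i\in J\cap I^{\re}$. We use three standard facts; see \cite[Chapter 5]{Hum} and \cite[Lemma 3.11]{Kac}. Every element of $W_J$ has a reduced expression in the generators of $W_J$. If $J$ and $K$ are separated, then $W_{J\cup K}=W_J\times W_K$. Finally,
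\begin{equation}\label{positive}
\ell(s_iu)>\ell(u)\quad\Longrightarrow\quad 0\ne u^{-1}h_i\in\sum_{j\in I^{\re}}\mathbb Z_+h_j .
\end{equation}

\subsection{Characters}
Let $P_+$ be the set of weights $\lambda$ with $\lambda(h_i)\in\mathbb Z_+$ for all $i\in I$, and let $L(\lambda)$ be the irreducible module of highest weight $\lambda$. A weight is \emph{special} if it vanishes on $h_i$ for all $i\in I^{\im}$. Fix a weight $\rho$ with $\rho(h_i)=a_{ii}/2$ for all $i$. For $\lambda\in P_+$ and a homomorphism of monoids $\chi:W\times Q_+^{\im}\to\mathbb C^\times$, the normalized Weyl numerator of \cite{RV} is
\[
U(\lambda,\chi)=\sum_{(w,\gamma)\in W\times\Omega_{\Pi(\lambda)}}\chi(w,\gamma)\,e^{w(\lambda+\rho-\gamma)-(\lambda+\rho)}.
\]
Let $\sgn(w,\gamma)=(-1)^{\ell(w)+\hgt\gamma}$. We quote two results from the general theory; see \cite{Bor} and \cite[\S11.13]{Kac}. The first is the Weyl--Kac--Borcherds character formula
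\begin{equation}\label{character}
\ch L(\lambda)=e^\lambda\,U(\lambda,\sgn)/U(0,\sgn),\qquad\lambda\in P_+ .
\end{equation}
The second is complete reducibility: the modules $L(\lambda)$, $\lambda\in P_+$, are unitarizable over $\lie g$, so a finite tensor product of them is a direct sum of irreducible highest weight modules. Two such products are therefore isomorphic if and only if their characters agree.

\section{Logarithms of Weyl numerators}\label{logsec}

In this section $\lambda\in P_+$ and $\chi$ are fixed, and $J,K$ denote subsets of $\Pi(\lambda)$. For $i\in\Pi(\lambda)$ put $n_i=\lambda(h_i)+1$, so that $n_i=1$ if $i$ is imaginary, and write $\nu_J=\nu_J(\lambda)=\sum_{i\in J}n_i\alpha_i$. We work in $\mathcal A=\mathbb C[[X_i:i\in I]]$, where $X_i=e^{-\alpha_i}$, and write $X^\beta=e^{-\beta}$. A monomial \emph{occurs} in a series if its coefficient is nonzero.

\subsection{The exponents}
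For $(w,\gamma)\in W\times\Omega_{\Pi(\lambda)}$, put $\beta(w,\gamma)=\lambda+\rho-w(\lambda+\rho-\gamma)$. Then $\beta(1,\gamma)=\gamma$. If $\beta(u,\gamma)=\sum b'_j\alpha_j$ and $i$ is real, the definition of $s_i$ gives
\begin{equation}\label{step}
\beta(s_iu,\gamma)=\beta(u,\gamma)+t\alpha_i,\qquad
t=(\lambda+\rho-\gamma)(u^{-1}h_i)=n_i-\sum_j a_{ij}b'_j .
\end{equation}
This is a move of the numbers game \cite{Mozes}, written in root coordinates. It gives a quick proof of the following weak form of \cite[Lemma 2]{VV12} and \cite[Lemma 3]{RV}.

\begin{lem}\label{exponents}
Let $\beta=\beta(w,\gamma)=\sum b_i\alpha_i$.
\begin{enumerate}
\item[(i)] We have $\beta\in Q_+$ and $\hgt\beta\ge\ell(w)+\hgt\gamma$. Moreover, $\supp\beta\subseteq J$ if and only if $(w,\gamma)\in W_J\times\Omega_J$.
\item[(ii)] If $i\in\supp\beta$, then $b_i\ge n_i$.
\item[(iii)] If $i,j\in\supp\beta$ are adjacent, then $b_i>n_i$ or $b_j>n_j$.
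\end{enumerate}
\end{lem}

\begin{proof}
Build $\beta$ from $\gamma$ by \eqref{step}, reading any reduced expression of $w$ from right to left. The weight $\lambda+\rho-\gamma$ takes positive integer values on the $h_j$ with $j$ real, so every $t$ is a positive integer by \eqref{positive}. Hence the coordinates never decrease, and $\supp\beta$ consists of $\supp\gamma$ and the letters of the expression. This gives (i).

The indices in $\supp\gamma$ have $b_i=1=n_i$, and no two of them are adjacent. Any other index $i$ enters the support at a step with $b'_i=0$, where $t=n_i+\sum_{j\ne i}|a_{ij}|b'_j$. Thus $t\ge n_i$, strictly if a neighbour of $i$ is already in the support. This gives (ii). For (iii), apply it to whichever of $i,j$ enters later.
\end{proof}

\subsection{The elements $U_J$}
Define
\[
U_J=U_J(\lambda,\chi)=\sum_{(w,\gamma)\in W_J\times\Omega_J}\chi(w,\gamma)X^{\beta(w,\gamma)} .
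\]
By Lemma \ref{exponents}(i), this is an element of $\mathcal A$ with constant term $1$. We have $U_{\Pi(\lambda)}=U(\lambda,\chi)$, and
\begin{equation}\label{rankone}
U_{\{k\}}=1-z_kX_k^{n_k}\qquad\text{with } z_k\ne0,
\end{equation}
where $z_k=-\chi(s_k,0)$ for real $k$ and $z_k=-\chi(1,\alpha_k)$ for imaginary $k$. The formal properties below are also used in \cite[Section 3]{RV} and \cite[Section 3]{RSVV}.

\begin{lem}\label{formal}
\leavevmode
\begin{enumerate}
\item[(i)] If $K\subseteq J$, then setting $X_i=0$ for all $i\notin K$ turns $U_J$ into $U_K$.
\item[(ii)] The series $U_J(\lambda,\chi)$ depends on the pair $(J,\lambda)$ only through $\nu_J(\lambda)$.
\item[(iii)] If $J$ and $K$ are separated, then $U_{J\cup K}=U_JU_K$. In particular $U(\lambda,\chi)=\prod_CU_C(\lambda,\chi)$, where $C$ runs over the components of $\Pi(\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
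Part (i) follows from Lemma \ref{exponents}(i). The vector $\nu_J$ determines $J$ and the $n_i$ for $i\in J$, and these determine the exponents by \eqref{step}. This gives (ii). In (iii), the index set $W_{J\cup K}\times\Omega_{J\cup K}$ is the product of those for $J$ and $K$. A step \eqref{step} at an index in one of the two sets neither uses nor changes the coordinates in the other. So the exponents add, while the values of $\chi$ multiply.
\end{proof}

\subsection{Logarithm of $U_J$}
Put $F_J=-\log U_J=\sum_{m\ge1}(1-U_J)^m/m$.

\begin{prop}\label{key}
\leavevmode
\begin{enumerate}
\item[(i)] If $X^\beta$ occurs in $F_J$, where $\beta=\sum b_i\alpha_i$, then $\supp\beta\subseteq J$ and $b_i\ge n_i$ for all $i\in\supp\beta$.
\item[(ii)] If $J$ is connected, then $X^{\nu_J}$ occurs in $F_J$.
\end{enumerate}
\end{prop}

\begin{proof}
The property in (i) holds for the monomials of $U_J$ by Lemma \ref{exponents}, and it is preserved under products.

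For (ii), write the coefficient of $X^{\nu_K}$ in $F_K$ as $c_K\prod_{k\in K}z_k$, for each non-empty $K$. By Lemma \ref{formal}(i), this is also its coefficient in $F_J$ whenever $K\subseteq J$. By \eqref{rankone}, $c_K=1$ if $|K|=1$. If $K$ is the union of non-empty separated sets $K'$ and $K''$, then $F_K=F_{K'}+F_{K''}$ has no monomial with support $K$, so $c_K=0$. We show by induction on $|J|$ that $c_J$ is a positive integer for connected $J$.

Let $|J|\ge2$. Choose a leaf $i$ of a spanning tree of $J$, so that $J\setminus\{i\}$ is connected, and let $j\in J$ be adjacent to $i$. Put $\partial_k=X_k\,\partial/\partial X_k$, and compare the coefficients of $X^{\nu_J}$ in the identity \eqref{chain} for $U_J=\exp(-F_J)$:
\[
\partial_iF_J\,\partial_jF_J-\partial_i\partial_jF_J=U_J^{-1}\,\partial_i\partial_jU_J .
\]
Every monomial of $\partial_i\partial_jU_J$ involves both $X_i$ and $X_j$, so it is divisible by $X_i^{n_i+1}$ or $X_j^{n_j+1}$ by Lemma \ref{exponents}(iii). Hence $X^{\nu_J}$ does not occur on the right. By (i), two monomials of $F_J$ with product $X^{\nu_J}$ share no variable, so they are $X^{\nu_K}$ and $X^{\nu_{J\setminus K}}$ for some $K\subseteq J$. After dividing by $n_in_j\prod_{k\in J}z_k$, we obtain
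\begin{equation}\label{recurrence}
c_J=\sum_{\substack{K\subseteq J\\ i\in K,\ j\notin K}}c_K\,c_{J\setminus K}.
\end{equation}
By induction, and the vanishing for disconnected sets, all terms are non-negative integers. The term with $K=\{i\}$ is $c_{J\setminus\{i\}}>0$.
\end{proof}

\begin{rem}
Differentiating a logarithm twice is also the idea behind Peterson's recurrence for root multiplicities; see the exercises to \cite[Chapter 11]{Kac}. The sum of \eqref{recurrence} over all edges $\{i,j\}$ of $J$ is the case of that recurrence studied in \cite[Section 3]{VV15}. Arunkumar's bijective proofs of that case \cite{Arun} keep the edge fixed, so they contain \eqref{recurrence} as an identity for the linear coefficient of the chromatic polynomial. Our contribution is to read it off directly from the numerator, for every $\lambda$ and $\chi$, so that neither interpretation of $c_J$ is needed.
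\end{rem}

\section{Unique factorization}\label{ufsec}

\subsection{Products of Weyl numerators}
Proposition \ref{key} makes the logarithms of the connected factors a triangular family. We order them as in \cite{RV,RSVV}.

\begin{thm}[{\cite[Theorem 2]{RV}}]\label{numerators}
Let $\chi:W\times Q_+^{\im}\to\mathbb C^\times$ be a homomorphism, and let $\overline\lambda\in P_+^r$ and $\overline\mu\in P_+^s$, where $r,s\ge1$. The following are equivalent.
\begin{enumerate}
\item $U(\lambda_1,\chi)\cdots U(\lambda_r,\chi)=U(\mu_1,\chi)\cdots U(\mu_s,\chi)$.
\item $\mathcal M(\overline\lambda)=\mathcal M(\overline\mu)$.
\item The list of factors $U_C(\lambda_p,\chi)$, for $1\le p\le r$ and $C$ a component of $\Pi(\lambda_p)$, is a rearrangement of the corresponding list for $\overline\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{formal} gives (2)$\Rightarrow$(3)$\Rightarrow$(1). It also allows us to write $F[\nu]=-\log U_C(\lambda,\chi)$ when $\nu=\nu_C(\lambda)$. Assume (1), and let $m_\nu$ be the multiplicity of $\nu$ in $\mathcal M(\overline\lambda)$ minus its multiplicity in $\mathcal M(\overline\mu)$. Taking logarithms gives
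\[
\sum_\nu m_\nu F[\nu]=0 .
\]
Suppose (2) fails. Among the $\nu$ with $m_\nu\ne0$, choose one whose support has the greatest size and, subject to this, whose height is least. Suppose that $m_{\nu'}\ne0$ and $X^\nu$ occurs in $F[\nu']$. Proposition \ref{key}(i) gives $\supp\nu\subseteq\supp\nu'$, so the supports are equal. It then gives $\nu-\nu'\in Q_+$, so $\nu'=\nu$. The coefficient of $X^\nu$ in the sum is therefore $m_\nu$ times its coefficient in $F[\nu]$. This is nonzero by Proposition \ref{key}(ii), a contradiction.
\end{proof}

If all the sets $\Pi(\lambda_p)$ and $\Pi(\mu_q)$ are connected, then (3) says that $r=s$ and that the numerators themselves agree up to order. This is \cite[Corollary 1]{RV}.

\subsection{Tensor products}

\begin{proof}[Proof of Theorem \ref{main}]
Since $L(0)$ is the trivial module, we may write both sides of \eqref{iso} with $r$ factors. By complete reducibility and \eqref{character}, the isomorphism is equivalent to
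\[
e^{\lambda_1+\dots+\lambda_r}\prod_{p=1}^rU(\lambda_p,\sgn)=e^{\mu_1+\dots+\mu_r}\prod_{q=1}^rU(\mu_q,\sgn).
\]
Both products lie in $\mathcal A$ and have constant term $1$. So the equality holds if and only if $\sum_p\lambda_p=\sum_q\mu_q$ and the two products agree. Now apply Theorem \ref{numerators}.
\end{proof}

\begin{cor}[{\cite[Theorem 1 and Corollary 2]{RV}}]\label{special}
In the notation of Theorem \ref{main}, suppose that \eqref{iso} holds, that $\lie g$ is indecomposable, and that all $\Pi(\lambda_p)$ and $\Pi(\mu_q)$ are connected. Then there is a permutation $\sigma$ of $\{1,\dots,r\}$ such that
\[
\ch L(\lambda_p)=e^{\lambda_p-\mu_{\sigma(p)}}\ch L(\mu_{\sigma(p)})\qquad\text{for } 1\le p\le r.
\]
If $\lambda_p-\mu_{\sigma(p)}$ is special, then $L(\lambda_p)\cong L(\mu_{\sigma(p)})\otimes Z_p$ for a one-dimensional module $Z_p$. If no $L(\lambda_p)$ is one-dimensional, then $r=s$.
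\end{cor}

\begin{proof}
Since $\Pi(0)=I$ is connected, each of the $2r$ weights contributes exactly one vector to its multiset. Theorem \ref{main} gives $\sigma$ such that $\Pi(\lambda_p)=\Pi(\mu_{\sigma(p)})$ and $\delta_p=\lambda_p-\mu_{\sigma(p)}$ vanishes on $h_i$ for all $i\in\Pi(\lambda_p)$. The character identity follows from Lemma \ref{formal}(ii) and \eqref{character}.

If $\delta_p$ is special, it vanishes on every $h_i$, so it is the weight of a one-dimensional module $Z_p$. Then $L(\mu_{\sigma(p)})\otimes Z_p$ is irreducible of highest weight $\lambda_p$. If $r>s$, take $p$ with $\sigma(p)=r$. Then $\Pi(\lambda_p)=I$ and $\lambda_p=\delta_p$ vanishes on every $h_i$, so $L(\lambda_p)$ is one-dimensional.
\end{proof}

\begin{rem}
If $\lie g$ is indecomposable and all the weights are special, then every $\Pi(\lambda_p)$ and $\Pi(\mu_q)$ equals $I$ and every $\delta_p$ is special. So special modules factor uniquely up to one-dimensional twists, which is \cite[Theorem 1]{RV}. For the conclusion $r=s$, the exclusion of one-dimensional factors is left implicit in \cite{RV}. It is needed because $V\otimes L(0)\cong V$.
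\end{rem}

\subsection{An example}
Both the argument and the criterion can be seen in rank two.

\begin{example}
Let $A=\left(\begin{smallmatrix}2&-1\\-1&0\end{smallmatrix}\right)$, and let $(a,b)$ denote the weight with values $a,b$ on $h_1,h_2$ and value $0$ on $D_1,D_2$. Put $n=a+1$. Then
\[
U((a,b),\sgn)=
\begin{cases}
1-X_1^{n}&\text{if } b>0,\\
1-X_1^{n}-X_2+X_1^{n+1}X_2&\text{if } b=0.
\end{cases}
\]
In the second case $X_1^nX_2$ is absent from the numerator, and so it has coefficient $1$ in $-\log U$. The weight $(a,b)$ contributes $n\alpha_1$ to $\mathcal M$ if $b>0$, and $n\alpha_1+\alpha_2$ if $b=0$. By Theorem \ref{main},
\[
L(a,1)\otimes L(a',2)\cong L(a,2)\otimes L(a',1)\qquad\text{for all } a,a'\in\mathbb Z_+,
\]
whereas $L(a,0)\otimes L(a',1)\cong L(a,1)\otimes L(a',0)$ only when $a=a'$.
\end{example}

\end{document}
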